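\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\pp{P_{\text{alert}}}
\def\pa{P_{\text{avg}}}
\def\fa{\text{FA}}
\def\md{\text{MD}}
\def\msg{\text{MSG}}
\def\Ea{E_{\text{ALERT}}}
\def\Ef{E_{\text{FA}}}
\def\Em{E_{\text{MSG}}}
\def\Esp{E_{\text{sp}}}
\def\Kf{K_{\text{FA}}}
\def\Km{K_{\text{MD}}}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\xb{\mathbf x}
\def\yb{\mathbf y}
\def\zb{\mathbf z}
\def\ub{\mathbf u}
\def\vb{\mathbf v}
\def\one{\mathbf 1}
\def\gb{\boldsymbol\gamma}
\def\ze{\boldsymbol\zeta}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Error Exponent Tradeoffs for the AWGN Red Alert Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a code for the additive white Gaussian noise channel carries one ``red alert'' message along with exponentially many standard messages. Nazer, Shkel, and Draper found the best missed detection exponent when false alarms and decoding errors are only required to vanish. This paper allows all three error probabilities to decay exponentially. We determine the exact tradeoff between the false alarm and missed detection exponents at every positive rate up to capacity. When a decoding exponent is also prescribed, we give an explicit solution in the range where Shannon's sphere-packing bound is tight. Outside that range, we reduce the problem exactly to ordinary channel coding if the false alarm exponent is below a stated threshold, and we give upper and lower bounds if it is above. The converse rests on a transport map that turns the output of an arbitrary code into white noise.
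\end{abstract}

\section{Introduction}

Some messages matter far more than others. In a streaming system with feedback, a special codeword can warn the decoder that it is about to make a mistake \cite{kudryashov}. In a sensor network, an alarm may share the channel with routine reports. Such a red alert should almost never be missed. However, an alarm that is often raised in error is of little use, and the routine traffic has reliability requirements of its own.

For the additive white Gaussian noise (AWGN) channel with unit noise variance, Nazer, Shkel, and Draper \cite{nsd} showed that the optimal missed detection exponent at rate $R$ is
\begin{align}
\frac{\pp+\pa+2\sqrt{\pp(\pa+1-e^{2R})}}{2}-R \ , \label{e:nsd}
\end{align}
where $\pp$ and $\pa$ are the powers available to the red alert and to the standard messages. Their probabilities of false alarm and decoding error may vanish arbitrarily slowly. In this paper, we ask how much of (\ref{e:nsd}) remains when these probabilities must have exponents $\Ef$ and $\Em$.

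The difficulty lies in the converse. Once $\Ef>0$, the receiver must recognize a standard codeword even when the noise is too severe for it to be decoded. The decoding regions of different codewords no longer account for disjoint volumes, and a clustered codebook might conceivably do better than a uniform one. We rule this out by building a nonlinear test channel from the codebook itself.

\subsection{Related Work}

Borade, Nakibo\u{g}lu, and Zheng \cite{bnz} found the red alert exponent of discrete memoryless channels (DMCs). Nakibo\u{g}lu \textit{et al.} \cite{ngzc} allowed a positive exponent for the standard messages, using variable-length codes over DMCs with feedback. Unequal message protection at finite blocklength is studied in \cite{std}.

The case $\pp=0$ is the problem of distinguishing a codeword from noise, where the names ``false alarm'' and ``miss'' are interchanged. Wang \cite{wang} and Wang \textit{et al.} \cite{wccw} solved it for $\Ef=\Em=0$ and gave achievable exponents for $\Ef>0$. Weinberger and Merhav \cite{wm14,wm17} derived exact exponents of random code ensembles for DMCs. We know of no earlier converse that gives the AWGN tradeoff over all codes. Our codebook is the offset construction of \cite{nsd} applied to a spherical code, and is closely related to Wang's clustered spherical codebook. The main contribution here is the converse.

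That converse borrows several tools. Changing measure to a test channel goes back to Haroutunian \cite{haroutunian}, and the triangular map is due to Rosenblatt \cite{rosenblatt} and Knothe \cite{knothe}. The bound on its slopes is a one-dimensional case of Caffarelli's contraction theorem \cite{caffarelli}. The rotation in Lemma \ref{l:change} follows Rioul's proof of the entropy power inequality \cite{rioul}.

\section{Problem Statement}

Vectors are written in boldface, $\one$ is the all ones vector, and logarithms are natural. We write $\phi_n$ for the standard Gaussian density on $\R^n$, $\Phi$ for the standard Gaussian distribution function, and $o_{\P}(1)$ for a term that tends to zero in probability.

\begin{definition}[Code]
A \textit{code} consists of a red alert codeword $\xb(0)\in\R^n$, standard codewords $\xb(1),\ldots,\xb(M)\in\R^n$, and a decoder $\hat w:\R^n\to\{0,\ldots,M\}$. For given $\pa>0$ and $\pp\geq0$, it must satisfy
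\begin{align}
\frac1M\sum_{w=1}^M\|\xb(w)\|^2\leq n\pa \ , \qquad \|\xb(0)\|^2\leq n\pp \ . \nonumber
\end{align}
\end{definition}

\begin{definition}[Channel]
The decoder observes $\xb(w)+\zb$, where $\zb\sim\mathcal N(\mathbf 0,\mathbf I)$. For noise variance $N$, divide all powers by $N$.
\end{definition}

\begin{definition}[Error Probabilities]
With the standard messages equally likely, let
\begin{align}
p_{\md}=\P(\hat w\neq0\mid w=0),\quad p_{\fa}=\P(\hat w=0\mid w\neq0),\quad p_{\msg}=\P(\hat w\notin\{0,w\}\mid w\neq0). \nonumber
\end{align}
\end{definition}

\begin{definition}[Red Alert Exponent]
Fix $R>0$ and $\Ef,\Em\geq0$. A sequence of codes is \textit{admissible} if $p_{\fa}\to0$, $p_{\msg}\to0$, and
\begin{align}
\liminf_{n\to\infty}\tfrac1n\log M\geq R,\quad \liminf_{n\to\infty}-\tfrac1n\log p_{\fa}\geq\Ef,\quad \liminf_{n\to\infty}-\tfrac1n\log p_{\msg}\geq\Em . \nonumber
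\end{align}
The \textit{red alert exponent} $\Ea$ is the supremum of $\liminf_n-\frac1n\log p_{\md}$ over admissible sequences.
\end{definition}

\begin{remark}
In \cite{nsd}, $p_{\msg}$ is also conditioned on $\hat w\neq0$. This divides it by $1-p_{\fa}\to1$ and has no effect on the results.
\end{remark}

\begin{remark}[Expurgation]\label{r:exp}
Suppose we keep only a fixed positive fraction of the standard messages, and replace each discarded decoder output by a surviving standard message. Then $p_{\md}$ is unchanged, while $p_{\fa}$ and $p_{\msg}$ grow by at most a constant factor. If more than $\lceil e^{nR}\rceil$ messages remain, Markov's inequality shows that some subset of that size at most triples both averages. Thus we can always arrange that $\frac1n\log M\to R$.
\end{remark}

\subsection{Ordinary Channel Coding}

Let $S^*$ be the infimum of the powers $\pa$ for which an admissible sequence exists. This quantity does not involve the red alert, since the output $\hat w=0$ can be read as an erasure. If $\Em\leq\Ef$, erasures do not help, and $S^*$ is the least power at which the ordinary reliability function at rate $R$ reaches $\Em$.

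For $S\geq e^{2R}-1$, let $\sigma(S)=\sqrt{S/(e^{2R}-1)}$. Thus $\sigma(S)^2$ is the noise variance at which power $S$ has capacity $R$. Shannon's sphere-packing exponent can be written as
\begin{align}
\Esp(R,S)=\min_{\lambda>0}\Big\{\tfrac12\big[(\lambda-1)^2S+\lambda^2\sigma^2-1\big]-\log(\lambda\sigma)\Big\},\qquad \sigma=\sigma(S). \label{e:sp}
\end{align}
It is continuous and strictly increasing in $S$, from $0$ to $\infty$. Define $S_0$ and $\sigma_0\geq1$ by
\begin{align}
\Esp(R,S_0)=\min\{\Ef,\Em\},\qquad \sigma_0=\sigma(S_0). \nonumber
\end{align}
The reliability function at power $S$ is at most $\Esp(R,S)$, with equality if $R$ is at least the critical rate $\frac12\log\big(\frac12+\frac S4+\frac12\sqrt{1+S^2/4}\big)$ \cite{shannon}, \cite[Sec.~7.4]{gallager}. The last condition rearranges to $\sigma(S)^2\leq4/(2-e^{-2R})$. Together with the capacity theorem, this gives the following.

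\begin{lemma}[Shannon]\label{l:shannon}
We have $S_0\leq S^*$, with equality if $\Em\leq\Ef$ and $\sigma_0^2\leq4/(2-e^{-2R})$.
\end{lemma}

\section{Main Result}

Take the red alert codeword as the origin, and picture the standard codewords as $m\one+\vb$, where $\vb\perp\one$ and $\|\vb\|^2=nS$. Each lies at distance $\sqrt n\,d$ from the red alert, where $d^2=m^2+S$. Relative to one of them, a received vector has the form $b\one+\lambda\vb+\mathbf e$, with $\mathbf e$ orthogonal to $\one$ and $\vb$ and $\|\mathbf e\|^2=ns^2$. We call $\tau=(b,\lambda,s)$ its \textit{type}.

For $0<S\leq d^2$ and $\tau\in\R^2\times(0,\infty)$, put $m=\sqrt{d^2-S}$ and $q=\lambda^2S+s^2$, and define
\begin{align}
\Kf(\tau)&=\tfrac12\big[(b-m)^2+(\lambda-1)^2S+s^2-1-\log s^2\big], \nonumber\\
J_1(\tau)&=\tfrac12\big[b^2+q-1-\log s^2\big],\qquad J_2(\tau)=\tfrac12\big[b^2+q-1-\log q\big], \nonumber\\
\Km(\tau)&=\max\{J_1(\tau)-R,\ J_2(\tau)\}. \nonumber
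\end{align}
Here $\Kf$ is the cost for the noise to move a standard codeword to type $\tau$, and $\Km$ bounds the cost for it to move the red alert to type $\tau$ relative to some codeword. Note that $\Km=J_2$ exactly when $|\lambda|\sigma(S)\leq s$. Let
\begin{align}
\Psi(d,S)=\min\{\Km(\tau):\Kf(\tau)\leq\Ef\}. \label{e:psi}
\end{align}
The constraint set is compact and convex.

\begin{theorem}\label{t:main}
Assume that $S^*\leq\pa$, and let
\begin{align}
d^2=\pp+\pa+2\sqrt{\pp(\pa-S^*)} \ . \nonumber
\end{align}
Then
\begin{align}
\Psi(d,S^*)\leq\Ea\leq\Psi(d,S_0). \label{e:main}
\end{align}
The two bounds coincide in each of the following cases.
\begin{enumerate}
\item[(a)] If $\Em\leq\Ef$ and $\sigma_0^2\leq4/(2-e^{-2R})$, then $S^*=S_0$ and $\Ea=\Psi(d,S_0)$. This includes $\Em=0$, for all $R$ and $\Ef$.
\item[(b)] If $\sqrt{2\Ef}\leq(1-1/\sigma_0)d$, then
\begin{align}
\Ea=\tfrac12\big(d-\sqrt{2\Ef}\big)^2-R \ . \label{e:union}
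\end{align}
This includes $\Ef\leq\Em$, for all $R$.
\end{enumerate}
\end{theorem}

The bounds (\ref{e:main}) are Lemmas \ref{l:ach} and \ref{l:conv}, and the two cases are worked out in Section \ref{s:explicit}. Setting $\Ef=\Em=0$ recovers (\ref{e:nsd}). The case $\Em=0$ has a closed form.

\begin{corollary}\label{c:curve}
Let $\Em=0$, $S=e^{2R}-1\leq\pa$, and $m=\sqrt{\pp}+\sqrt{\pa-S}$. For $\theta\in[0,1]$, let $\lambda$ be the positive root of $\lambda(1+\lambda S)=1+\theta\lambda S$. The optimal tradeoff is the curve
\begin{align}
\Ef&=\tfrac12\big[(1-\theta)^2m^2+(1-\lambda)^2S+\lambda-1-\log\lambda\big], \nonumber\\
\Ea&=\tfrac12\big[\theta^2m^2+\theta\lambda S-\log(1+\theta\lambda S)\big]. \nonumber
\end{align}
It runs from (\ref{e:nsd}) at $\theta=1$ to $\Ea=0$ at $\theta=0$, and $\Ea=0$ for all larger $\Ef$.
\end{corollary}

\begin{remark}\label{r:open}
We do not close the gap in (\ref{e:main}) when neither (a) nor (b) applies. This requires that $R$ be below the critical rate at power $S_0$, and that $\Ef$ exceed both $\Em$ and $\frac12(1-1/\sqrt2)^2d^2$. Also, (\ref{e:union}) is explicit only where $S^*$ is known. This dependence cannot be avoided. For $\pp>0$ and $\Ef=\Em$, (\ref{e:union}) can be solved for $S^*$, so an explicit formula at all rates would determine the AWGN reliability function.
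\end{remark}

\section{Codebook Construction}

Write $S=S^*$ and $m=\sqrt{\pp}+\sqrt{\pa-S}$, so that $m^2+S=d^2$. Fix $\delta>0$.
\begin{enumerate}
\item Take an admissible sequence of \textit{base codes} with $\frac1n\log M\to R$, whose codewords satisfy $\vb(w)\perp\one$ and $\|\vb(w)\|^2=nS$.
\item Set $\xb(0)=-\sqrt{\pp}\,\one$ and $\xb(w)=\sqrt{\pa-S}\,\one+\vb(w)$ for $w\geq1$.
\item Given the output $\yb$, let $\tau_w$ be the type of $\yb-\xb(0)$ relative to $\vb(w)$. Declare a red alert if $\Kf(\tau_w)>\Ef+\delta$ for every $w\geq1$.
\item Otherwise, apply the base decoder to $\yb-\sqrt{\pa-S}\,\one$ and report its output, which may be $0$.
\end{enumerate}

To obtain the base codes, start from an admissible sequence of power $(1+\epsilon)S$. A fixed fraction of its codewords have power at most $(1+2\epsilon)S$, and we keep only these. At length $\lfloor(n-2)/(1+2\epsilon)\rfloor$, they have energy at most $nS$. Pad them to length $n-1$ so that each has energy exactly $nS$, let the decoder ignore the padding, and map $\R^{n-1}$ isometrically onto the hyperplane orthogonal to $\one$. The rate and exponents shrink by the factor $1+2\epsilon$. Letting $\epsilon\to0$ slowly with $n$ and using Remark \ref{r:exp} gives step 1).

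\section{Achievability}

We first find the probability of each type under each message, and then sum over the types that the decoder accepts.

\subsection{Large Deviations Bounds}

\begin{lemma}\label{l:ld}
Let $\mathcal F$ be a closed set of types and $\mathcal Q$ a compact one. For every $w\geq1$, with $o(1)$ terms that do not depend on $w$,
\begin{align}
\P(\tau_w\in\mathcal F\mid w\text{ sent})&\leq e^{-n(\inf_{\mathcal F}\Kf-o(1))}, \nonumber\\
\P(\tau_{w'}\in\mathcal Q\text{ for some }w'\geq1\mid 0\text{ sent})&\leq e^{-n(\max\{\min_{\mathcal Q}J_1-R,\ \min_{\mathcal Q}J_2\}-o(1))}. \nonumber
\end{align}
\end{lemma}
\begin{IEEEproof}
If $w$ is sent, the components of $\tau_w$ are independent, with $b\sim\mathcal N(m,1/n)$, $\lambda\sim\mathcal N(1,1/(nS))$, and $ns^2\sim\chi^2_{n-2}$. Cram\'er's theorem \cite{dz} gives a large deviations principle with rate function $\Kf$. If the red alert is sent, the two means become zero and the rate function becomes $J_1$. A union bound over $w'$ gives the exponent $\min_{\mathcal Q}J_1-R$. Finally, the pair $(b,q)$ is the same for all $w'$. Under the red alert, $nq\sim\chi^2_{n-1}$ is independent of $b$, so this pair has rate function $J_2$.
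\end{IEEEproof}

\subsection{Red Alert Exponent}

\begin{lemma}\label{l:ach}
$\Ea\geq\Psi(d,S^*)$.
\end{lemma}
\begin{IEEEproof}
Both power constraints hold. By Lemma \ref{l:ld}, step 3) adds at most $e^{-n(\Ef+\delta-o(1))}$ to $p_{\fa}$, and it cannot increase $p_{\msg}$. Hence the sequence is admissible.

A missed detection requires some $\tau_w$ to lie in the compact set $\mathcal K=\{\Kf\leq\Ef+\delta\}$. Cover $\mathcal K$ by finitely many compact subsets of small diameter and apply Lemma \ref{l:ld} to each. Since $J_1$ and $J_2$ are uniformly continuous on $\mathcal K$, the exponent of $p_{\md}$ is at least $\min_{\mathcal K}\Km$. By compactness, this tends to $\Psi(d,S^*)$ as $\delta\to0$.
\end{IEEEproof}

\section{Converse}\label{s:converse}

For a Gaussian codebook, the dominant error event shrinks the output toward the red alert and toward the center of the codebook. A general codebook has no useful center, so we use the direction supplied by a Gaussianizing map. The argument has four steps.
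\begin{itemize}
\item Lemmas \ref{l:knothe}--\ref{l:change} construct the map and bound the cost of moving along it.
\item Lemma \ref{l:tolerance} shows that every admissible code remains decodable at noise levels below $\sigma_0$, whatever its power.
\item Lemma \ref{l:key} shows that such a code can imitate a given type at no more than the Gaussian costs $\Kf$ and $\Km$.
\item Lemma \ref{l:conv} brings in the power constraints and chooses the type.
\end{itemize}

In Lemmas \ref{l:knothe}--\ref{l:key}, we consider an admissible sequence, or a subsequence of one, with $\frac1n\log M\to R$. We translate it so that $\xb(0)=\mathbf 0$ and impose no power constraint. Let $\xb$ be a uniformly chosen standard codeword, let $\zb,\zb'$ be standard Gaussian vectors, all independent, and set $\ub=\xb+\sigma\zb$ for some $\sigma\geq1$. Define
\begin{align}
\Gamma_i(u_1,\ldots,u_i)=\Phi^{-1}\big(F_i(u_i\mid u_1,\ldots,u_{i-1})\big),\qquad g_i=\sigma\frac{\partial\Gamma_i}{\partial u_i} \ , \nonumber
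\end{align}
where $F_i$ is the conditional distribution function of the $i$th entry of $\ub$. The map $\Gamma$ is \textit{triangular}, meaning that its $i$th component depends only on the first $i$ coordinates. Write $\gb=\Gamma(\ub)$, $\bar g=(\prod_ig_i)^{1/n}$, and $g_0=e^{-R}$.

\begin{lemma}\label{l:knothe}
The map $\Gamma$ is a diffeomorphism of $\R^n$, and the following hold.
\begin{enumerate}
\item[(i)] $\gb$ is standard Gaussian and $0<g_i\leq1$.
\item[(ii)] $\frac1n\zb^T\gb=\frac1n\sum_ig_i+o_{\P}(1)$.
\item[(iii)] $\bar g\geq g_0-o_{\P}(1)$. If the message can be decoded from $\ub$ with vanishing error probability, then $\bar g=g_0+o_{\P}(1)$.
\end{enumerate}
\end{lemma}
See Appendix \ref{a:proofs} for the proof.

The next lemma will show that, for a given geometric mean, equal slopes $g_i$ are the most costly. For $p\geq0$, $\kappa>0$, and $p+cg>0$, let
\begin{align}
L_{p,\kappa}(c,g)=\tfrac12(p^2+c^2)+pcg-\kappa\log(p+cg). \nonumber
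\end{align}
Substituting $\nu=p+cg_0$ gives
\begin{align}
\min_cL_{p,\kappa}(c,g_0)=\min_{\nu>0}\Big\{\tfrac12\big[\nu^2+(\nu-p)^2(e^{2R}-1)\big]-\kappa\log\nu\Big\}. \label{e:Lmin}
\end{align}

\begin{lemma}\label{l:scalar}
The minimizer $c$ in (\ref{e:Lmin}) is unique and continuous in $(p,\kappa)$, and $p+cg>0$ for all $g\in(0,1]$. On this interval, $L_{p,\kappa}(c,g)$ is a concave function of $\log g$. If $p^2\geq\kappa$, it is also nonincreasing.
\end{lemma}
See Appendix \ref{a:proofs} for the proof.

\begin{lemma}\label{l:change}
Let $H:\R^n\to\R^n$ be a smooth triangular map whose diagonal derivatives $h_i$ are positive. Let $\ze,\ze'$ be independent standard Gaussian vectors and $\yb=H(\ze)+\eta\ze'$, with $\eta\geq0$. For $\mathbf a\in\R^n$ and $\nu>0$, put $\rho^2=\nu^2+\eta^2$ and
\begin{align}
\ell=\frac{\|\yb-\mathbf a\|^2}{2n}-\frac12-\log\rho-\frac{\nu^2}{\rho^2}\cdot\frac1n\sum_i\log\frac{h_i(\ze)}{\nu} \ . \nonumber
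\end{align}
Then, for every measurable $\mathcal B\subset\R^n$, $t\in\R$, and $\delta>0$,
\begin{align}
\P(\yb\in\mathcal B,\ \ell\leq t)\leq e^{n(t+\delta)}\,\P(\mathbf a+\zb\in\mathcal B)+\P\big(\|\zb\|^2<n(1-2\delta)\big). \nonumber
\end{align}
\end{lemma}
See Appendix \ref{a:proofs} for the proof.

We now obtain a form of the sphere-packing bound that needs no power constraint.

\begin{lemma}\label{l:tolerance}
If $\sigma=1$ or $1<\sigma<\sigma_0$, the message can be decoded from $\ub$ with vanishing error probability. Consequently, $\bar g=g_0+o_{\P}(1)$.
\end{lemma}
\begin{IEEEproof}
For $\sigma=1$, use the given decoder. Otherwise, let $S=\sigma^2(e^{2R}-1)<S_0$, let $c$ minimize $L_{\sigma,1}(\cdot,g_0)$, and apply the given decoder to $\yb=\ub+c\,\Gamma(\ub)$.

Given the message, $\yb$ is a triangular function of $\zb$ with diagonal derivatives $\sigma+cg_i>0$. We use Lemma \ref{l:change} with $\mathbf a=\xb$, $\nu=1$, and $\eta=0$. Since $\yb-\xb=\sigma\zb+c\gb$, Lemmas \ref{l:knothe} and \ref{l:scalar} give
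\begin{align}
\ell+\tfrac12=\frac1n\sum_iL_{\sigma,1}(c,g_i)+o_{\P}(1)\leq L_{\sigma,1}(c,\bar g)+o_{\P}(1)\leq L_{\sigma,1}(c,g_0)+o_{\P}(1). \nonumber
\end{align}
The first inequality is Jensen's, and the second uses monotonicity. Putting $\nu=\lambda\sigma$ in (\ref{e:Lmin}) shows that $L_{\sigma,1}(c,g_0)-\frac12=\Esp(R,S)$. Take $\mathcal B$ to be the set of outputs not decoded to the transmitted message, and average over messages. This yields
\begin{align}
\P(\hat w(\yb)\neq w)\leq e^{n(\Esp(R,S)+2\delta)}(p_{\fa}+p_{\msg})+o(1). \nonumber
\end{align}
The right side vanishes for small $\delta$, because $\Esp(R,S)<\min\{\Ef,\Em\}$.
\end{IEEEproof}

\begin{lemma}\label{l:key}
Let $\sigma$ be as in Lemma \ref{l:tolerance} and $S=\sigma^2(e^{2R}-1)$. Let $d_1^2\geq S$, and suppose that $\|\xb(w)\|^2\leq nd_1^2$ for all $w$. Evaluate $\Kf$ and $\Km$ with the parameters $(d_1,S)$. If $\tau=(b,\lambda,s)$ satisfies $0<\lambda\sigma\leq s$ and $\Kf(\tau)<\Ef$, then
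\begin{align}
\limsup_{n\to\infty}-\tfrac1n\log p_{\md}\leq\Km(\tau). \nonumber
\end{align}
\end{lemma}
\begin{IEEEproof}
Put $\nu=\lambda\sigma$ and $\eta^2=s^2-\nu^2$. Then $q=\nu^2e^{2R}+\eta^2$ and $\Km(\tau)=J_2(\tau)$. For any pair $(a,c)$ such that $a\sigma+cg>0$ on $(0,1]$, consider the test channel
\begin{align}
\yb=a\ub+c\gb+\eta\zb',\qquad\text{and let}\quad \Delta=\frac1n\sum_i\log\frac{a\sigma+cg_i}{\nu} \ . \nonumber
\end{align}

\textit{Two changes of measure.} Given the message, $a\ub+c\gb$ is a triangular function of $\zb$ with diagonal derivatives $a\sigma+cg_i$. Lemma \ref{l:change} applies with $\mathbf a=\xb$, parameter $\nu$, and
\begin{align}
\ell_{\fa}=\frac{\|\yb-\xb\|^2}{2n}-\frac12-\log s-\kappa_1\Delta,\qquad \kappa_1=\frac{\nu^2}{s^2} \ . \nonumber
\end{align}
Without conditioning, $a\ub+c\gb=a\Gamma^{-1}(\gb)+c\gb$ is a triangular function of the standard Gaussian vector $\gb$, with diagonal derivatives $(a\sigma+cg_i)/g_i$. Lemma \ref{l:change} applies with $\mathbf a=\mathbf 0$, parameter $\nu e^R$, and
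\begin{align}
\ell_{\md}=\frac{\|\yb\|^2}{2n}-\frac12-\frac12\log q-\kappa_0\Big(\Delta-\log\frac{\bar g}{g_0}\Big),\qquad \kappa_0=\frac{\nu^2e^{2R}}{q} \ . \nonumber
\end{align}
Fix $\delta>0$ with $\Kf(\tau)+3\delta<\Ef$, and let $\mathcal E_{a,c}$ be the event that $\ell_{\fa}\leq\Kf(\tau)+2\delta$ and $\ell_{\md}\leq\Km(\tau)+2\delta$. Splitting according to whether $\hat w(\yb)=0$, we obtain
\begin{align}
\P(\mathcal E_{a,c})\leq e^{n(\Kf(\tau)+3\delta)}p_{\fa}+e^{n(\Km(\tau)+3\delta)}p_{\md}+o(1)=e^{n(\Km(\tau)+3\delta)}p_{\md}+o(1). \label{e:split}
\end{align}
It suffices to find a finite set of pairs, independent of $n$, for which one of the events $\mathcal E_{a,c}$ occurs with probability tending to one.

\textit{A weighted bound.} For $\theta\in[0,1]$, put $p=\theta\sigma$ and $\kappa=\theta\kappa_1+(1-\theta)\kappa_0$. Let $c_\theta$ minimize $L_{p,\kappa}(\cdot,g_0)$, and take $(a,c)=(\theta,c_\theta)$. Then
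\begin{align}
\theta\|\yb-\xb\|^2+(1-\theta)\|\yb\|^2=\theta(1-\theta)\|\xb\|^2+\|p\zb+c_\theta\gb+\eta\zb'\|^2 . \nonumber
\end{align}
By Lemma \ref{l:knothe} and the independence of $\zb'$, the last term divided by $n$ equals $p^2+c_\theta^2+\eta^2+\frac2npc_\theta\sum_ig_i+o_{\P}(1)$. Since $\bar g\to g_0$, it follows that
\begin{align}
\theta\ell_{\fa}+(1-\theta)\ell_{\md}\leq{}&\tfrac12\big[\theta(1-\theta)d_1^2+\eta^2-1\big]-\theta\log s-\tfrac{1-\theta}2\log q \nonumber\\
&+\kappa\log\nu+\frac1n\sum_iL_{p,\kappa}(c_\theta,g_i)+o_{\P}(1). \nonumber
\end{align}
By Lemma \ref{l:scalar}, Jensen's inequality, and (\ref{e:Lmin}),
\begin{align}
\frac1n\sum_iL_{p,\kappa}(c_\theta,g_i)\leq L_{p,\kappa}(c_\theta,\bar g)\leq\tfrac12\big[\nu^2+(\lambda-\theta)^2S\big]-\kappa\log\nu+o_{\P}(1). \nonumber
\end{align}
All error terms are uniform in $\theta$, since $c_\theta$ is continuous and $p+c_\theta g_0$ is bounded away from zero. Combining the two bounds, with $m^2=d_1^2-S$,
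\begin{align}
\theta\ell_{\fa}+(1-\theta)\ell_{\md}&\leq\tfrac12\big[\theta(1-\theta)d_1^2+(\lambda-\theta)^2S+s^2-1\big]-\theta\log s-\tfrac{1-\theta}2\log q+o_{\P}(1) \nonumber\\
&=\theta\Kf(\tau)+(1-\theta)\Km(\tau)-\tfrac12(b-\theta m)^2+o_{\P}(1). \label{e:weighted}
\end{align}

\textit{Meeting both bounds at once.} With probability tending to one, the error term in (\ref{e:weighted}) is at most $\delta$ for all $\theta$, and $\xb,\zb,\zb',\gb$ have norms at most a constant times $\sqrt n$. Fix such a realization. The sets
\begin{align}
\{\theta:\ell_{\fa}\leq\Kf(\tau)+\delta\}\quad\text{and}\quad\{\theta:\ell_{\md}\leq\Km(\tau)+\delta\} \nonumber
\end{align}
are closed. By (\ref{e:weighted}), they cover $[0,1]$, the first contains $1$, and the second contains $0$. Since $[0,1]$ is connected, they have a common point $\theta$.

Round $\theta$ and $c_\theta$ \textit{upward} to multiples of $\epsilon$. This preserves the positivity of $a\sigma+cg$ and cannot decrease $\Delta$. It changes the quadratic terms in $\ell_{\fa}$ and $\ell_{\md}$ by $O(\epsilon)$, uniformly in $n$. For small enough $\epsilon$, the rounded pair therefore satisfies $\mathcal E_{a,c}$.

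The rounded pairs lie in a fixed finite set. Summing (\ref{e:split}) over it shows that $e^{n(\Km(\tau)+3\delta)}p_{\md}$ is bounded away from zero. Now let $\delta\to0$.
\end{IEEEproof}

\begin{lemma}\label{l:conv}
$\Ea\leq\Psi(d,S_0)$.
\end{lemma}
\begin{IEEEproof}
Take an admissible sequence that obeys the power constraints. Let $\bar\xb$ be the mean of its standard codewords, and let $S_n=\frac1{nM}\sum_{w\geq1}\|\xb(w)-\bar\xb\|^2$. Translating the code and decoder by $-\bar\xb$ preserves admissibility, so $\limsup S_n\geq S^*$. Since $\|\bar\xb\|^2\leq n(\pa-S_n)$, along a subsequence we have
\begin{align}
\frac1{nM}\sum_{w\geq1}\|\xb(w)-\xb(0)\|^2\leq S_n+\big(\sqrt{\pa-S_n}+\sqrt{\pp}\big)^2\leq d^2+o(1). \nonumber
\end{align}
Fix $d_1>d$. By Markov's inequality, a fixed fraction of the codewords lie within $\sqrt n\,d_1$ of $\xb(0)$. By Remark \ref{r:exp}, we may assume that all of them do and that $\frac1n\log M\to R$. Move the origin to $\xb(0)$.

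Suppose first that $\Ef=0$. The only feasible type is $(m,1,1)$, and $\Psi(d,S_0)=d^2/2-R$. Take $\sigma=1$. The density of $\ub$ is $f(\ub)=\phi_n(\gb)\bar g^n$, so Lemma \ref{l:tolerance} gives
\begin{align}
\frac1n\log\frac{f(\ub)}{\phi_n(\ub)}=\frac{\|\xb+\zb\|^2-\|\gb\|^2}{2n}+\log\bar g\leq\frac{d_1^2}2-R+o_{\P}(1). \nonumber
\end{align}
Since $\hat w(\ub)\neq0$ with probability tending to one, $p_{\md}\geq(1-o(1))e^{-n(d_1^2/2-R+\delta)}$ for every $\delta>0$. Let $\delta\to0$ and $d_1\downarrow d$.

Now let $0<F<\Ef$. With the parameters $(d,S_0)$, let $\tau=(b,\lambda,s)$ minimize $\Km$ subject to $\Kf\leq F$. We may take $\lambda\geq0$, since replacing $\lambda$ by $|\lambda|$ preserves $\Km$ and does not increase $\Kf$. We claim that the missed detection exponent is at most $\Km(\tau)$.

If $\lambda\sigma_0\leq s$, apply Lemma \ref{l:key} with $d_1\downarrow d$ and $\sigma\uparrow\sigma_0$, or with $\sigma=1$ if $\sigma_0=1$. If $\lambda=0$, first replace it by an arbitrarily small positive number. The costs are continuous in all parameters, so $\Kf<\Ef$ persists and the claim follows.

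If $\lambda\sigma_0>s$, then $\Km=J_1-R$ near $\tau$. Thus $\tau$ is a local, and hence the global, minimizer of the strictly convex function $J_1$ on the convex set $\{\Kf\leq F\}$. That minimizer is $(\theta m,\theta,1)$ with $\theta=\max\{0,1-\sqrt{2F}/d\}$, so $1/\sigma_0<\theta<1$. Apply Lemma \ref{l:key} with $\sigma=1/\theta$ and the type $(\theta\sqrt{d_1^2-S},\theta,1)$. Its costs are $(1-\theta)^2d_1^2/2$ and $\theta^2d_1^2/2-R$, which tend to $F$ and $\Km(\tau)$ as $d_1\downarrow d$. The claim follows again.

Finally, let $F\uparrow\Ef$. Moving a minimizer of (\ref{e:psi}) slightly toward $(m,1,1)$ makes $\Kf<\Ef$, by convexity, and changes $\Km$ arbitrarily little. Hence $\Km(\tau)\to\Psi(d,S_0)$.
\end{IEEEproof}

\section{Explicit Exponents}\label{s:explicit}

\begin{IEEEproof}[Proof of Theorem \ref{t:main}, cases (a) and (b)]
Case (a) follows from (\ref{e:main}) and Lemma \ref{l:shannon}.

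For (b), the constraint $\Kf\leq\Ef$ places $(b,\lambda\sqrt S)$ within $\sqrt{2\Ef}$ of the point $(m,\sqrt S)$, which has norm $d$. Since $\Km\geq J_1-R\geq\frac12(b^2+\lambda^2S)-R$, the lower bound $\Psi(d,S^*)$ is at least (\ref{e:union}). Conversely, put $\theta=1-\sqrt{2\Ef}/d\geq1/\sigma_0$. With the parameters $(d,S_0)$, the type $(\theta m,\theta,1)$ has $\Kf=\Ef$ and $\Km=\theta^2d^2/2-R$. Hence $\Psi(d,S_0)$ is at most (\ref{e:union}).

If $\Ef\leq\Em$, taking $\lambda=1/\sigma_0$ in (\ref{e:sp}) gives $\Ef\leq\frac12(1-1/\sigma_0)^2S_0$. As $S_0\leq\pa\leq d^2$, the condition in (b) holds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{c:curve}]
Here $S^*=S_0=S$ and $\sigma_0=1$. In the variables $(b,\lambda,q)$, both $J_2$ and
\begin{align}
\Kf=\tfrac12\big[(b-m)^2+S-2\lambda S+q-1-\log(q-\lambda^2S)\big] \nonumber
\end{align}
are convex. The gradient of $\theta\Kf+(1-\theta)J_2$ vanishes if $b=\theta m$, $s^2=\lambda$, and $\theta/s^2+(1-\theta)/q=1$. Given $s^2=\lambda$, the last equation reads $q=\lambda(1+\lambda S)=1+\theta\lambda S$.

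Call this type $\tau_\theta$. Its $\lambda$ lies in $(0,1]$, so $\lambda\leq s$ and $\Km(\tau_\theta)=J_2(\tau_\theta)$. For $\theta<1$, any $\tau$ with $\Kf(\tau)\leq\Kf(\tau_\theta)$ satisfies $\Km(\tau)\geq J_2(\tau)\geq J_2(\tau_\theta)$. For $\theta=1$, the only such type is $\tau_1=(m,1,1)$. Thus $\tau_\theta$ attains (\ref{e:psi}) at $\Ef=\Kf(\tau_\theta)$, and substitution gives the stated curve. By continuity, the curve covers all $\Ef\leq\Kf(\tau_0)$. Beyond that point $\Psi=0$, since $\Km\geq J_2\geq0$ and $\Km(\tau_0)=0$.
\end{IEEEproof}

\section{Conclusions}

We have found the exact cost of exponentially rare false alarms in the AWGN red alert problem, and the exact cost of a decoding exponent in the two ranges of Theorem \ref{t:main}. In those ranges, no codebook outperforms an offset spherical code. The range described in Remark \ref{r:open} remains open. The noise level $\sigma_0$ enters the converse only through Lemma \ref{l:tolerance}, so the gap would close if every admissible code were shown to be decodable at all noise levels below $\sigma(S^*)$.

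\appendices
\section{Proofs for Section \ref{s:converse}}\label{a:proofs}

\begin{IEEEproof}[Proof of Lemma \ref{l:knothe}]
Given $u_1,\ldots,u_{i-1}$, let $\pi_w$ be the posterior probability of message $w$, and let $t_w=(u_i-x_i(w))/\sigma$. Then $F_i=\sum_w\pi_w\Phi(t_w)$. Hence $\Gamma_i$ is smooth and increases from $-\infty$ to $\infty$ in $u_i$, with
\begin{align}
g_i=\frac{\sum_w\pi_w\,I(\Phi(t_w))}{I\big(\sum_w\pi_w\Phi(t_w)\big)}>0,\qquad I=\phi_1\circ\Phi^{-1}. \nonumber
\end{align}
It follows that $\Gamma$ is a diffeomorphism. Since $I''=-1/I<0$, Jensen's inequality gives $g_i\leq1$. Conditionally on the earlier entries, $F_i$ evaluated at $\ub$ is uniform on $(0,1)$, so $\gb$ is standard Gaussian. This proves (i).

Given the message and $z_1,\ldots,z_{i-1}$, the entry $\gamma_i$ is a function of $z_i$ with bounded derivative $g_i$. By Gaussian integration by parts, $z_i\gamma_i-g_i$ has conditional mean zero. These variables are therefore martingale differences. Their second moments are at most $2(\E z_i^4\,\E\gamma_i^4)^{1/2}+2=8$, so Chebyshev's inequality gives (ii).

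The density of $\ub$ is $f(\ub)=\phi_n(\gb)(\bar g/\sigma)^n$, and its conditional density is $f(\ub\mid w)=\phi_n(\zb)\sigma^{-n}$. Thus
\begin{align}
\imath:=\frac1n\log\frac{f(\ub\mid w)}{f(\ub)}=\frac{\|\gb\|^2-\|\zb\|^2}{2n}-\log\bar g=-\log\bar g+o_{\P}(1). \nonumber
\end{align}
Since $f\geq f(\cdot\mid w)/M$, we always have $\imath\leq\frac1n\log M$. If a decoder has disjoint decoding sets $\mathcal D_w$, then, as in \cite{vh},
\begin{align}
\P\big(\ub\in\mathcal D_w,\ \imath\leq\tfrac1n\log M-\delta\big)\leq\frac1M\sum_w\int_{\mathcal D_w}Me^{-n\delta}f\leq e^{-n\delta}. \nonumber
\end{align}
So a vanishing error probability forces $\imath\to R$ in probability, which proves (iii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{l:scalar}]
Write $L=L_{p,\kappa}$. The function $L(\cdot,g_0)$ is strictly convex and tends to infinity at both ends of its domain. Its minimizer is the larger root of the quadratic equation
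\begin{align}
(c+pg_0)(p+cg_0)=\kappa g_0 \ , \label{e:stat}
\end{align}
which is continuous in $(p,\kappa)$. Both factors are positive, so $p+c\geq pg_0+c>0$. As $p\geq0$, we get $p+cg>0$ on $(0,1]$. Equation (\ref{e:stat}) also gives
\begin{align}
(p+c)^2-\kappa=-pc\,\frac{(1-g_0)^2}{g_0} \ . \nonumber
\end{align}
Therefore, for $g\in(0,1]$, we have $(p+cg)^2\leq(p+c)^2\leq\kappa$ if $c\geq0$, and $(p+cg)^2\geq(p+c)^2\geq\kappa$ if $c\leq0$. In both cases,
\begin{align}
\frac{\partial^2L}{\partial(\log g)^2}=pcg\Big(1-\frac{\kappa}{(p+cg)^2}\Big)\leq0 \ . \nonumber
\end{align}
If $p^2\geq\kappa$, then $\partial_cL(0,g_0)=g_0(p-\kappa/p)\geq0$, so $c\leq0$. Then $p(p+cg)\geq(p+c)^2\geq\kappa$, and $\partial_gL=c\big(p-\kappa/(p+cg)\big)\leq0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{l:change}]
The vectors $\ze_1=(\nu\ze+\eta\ze')/\rho$ and $\ze_2=(\nu\ze'-\eta\ze)/\rho$ are independent and standard Gaussian. Condition on $\ze_2$, and put $\kappa=\nu^2/\rho^2$. The map $\ze_1\mapsto\yb$ is triangular, and its diagonal derivatives are
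\begin{align}
\frac{\nu h_i+\eta^2}{\rho}=\rho\Big(\kappa\frac{h_i}\nu+1-\kappa\Big)\geq\rho\Big(\frac{h_i}\nu\Big)^{\kappa}>0 \ , \nonumber
\end{align}
by the weighted arithmetic-geometric mean inequality. In particular, the map is injective. Let $D$ be its Jacobian determinant. Wherever $\ell\leq t$ and $\|\ze_1\|^2\geq n(1-2\delta)$, we have
\begin{align}
\phi_n(\ze_1)\leq e^{n(\ell+\delta)}\phi_n(\yb-\mathbf a)\,D\leq e^{n(t+\delta)}\phi_n(\yb-\mathbf a)\,D \ . \nonumber
\end{align}
Integrate over the part of this set on which $\yb\in\mathcal B$, and change variables to $\yb$. The result is at most $e^{n(t+\delta)}\P(\mathbf a+\zb\in\mathcal B)$. Averaging over $\ze_2$ and adding the probability that $\|\ze_1\|^2<n(1-2\delta)$ completes the proof.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{kudryashov} B. D. Kudryashov, ``Message transmission over a discrete channel with noiseless feedback,'' \textit{Probl. Peredachi Inf.}, vol. 15, 1979.
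\bibitem{nsd} B. Nazer, Y. Shkel, and S. C. Draper, ``The AWGN red alert problem,'' \textit{IEEE Trans. Inf. Theory}, vol. 59, 2013. arXiv:1102.4411.
\bibitem{bnz} S. Borade, B. Nakibo\u{g}lu, and L. Zheng, ``Unequal error protection: An information-theoretic perspective,'' \textit{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{ngzc} B. Nakibo\u{g}lu, S. K. Gorantla, L. Zheng, and T. P. Coleman, ``Bit-wise unequal error protection for variable-length block codes with feedback,'' \textit{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{std} Y. Y. Shkel, V. Y. F. Tan, and S. C. Draper, ``Unequal message protection: Asymptotic and non-asymptotic tradeoffs,'' \textit{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{wang} D. Wang, ``Distinguishing codes from noise: Fundamental limits and applications to sparse communication,'' S.M. thesis, MIT, 2010.
\bibitem{wccw} D. Wang, V. Chandar, S.-Y. Chung, and G. W. Wornell, ``Error exponents in asynchronous communication,'' in \textit{Proc. IEEE Int. Symp. Inf. Theory}, 2011.
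\bibitem{wm14} N. Weinberger and N. Merhav, ``Codeword or noise? Exact random coding exponents for joint detection and decoding,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{wm17} N. Weinberger and N. Merhav, ``Channel detection in coded communication,'' arXiv:1509.01806.
\bibitem{haroutunian} E. A. Haroutunian, ``Estimates of the error exponent for the semicontinuous memoryless channel,'' \textit{Probl. Peredachi Inf.}, vol. 4, 1968.
\bibitem{rosenblatt} M. Rosenblatt, ``Remarks on a multivariate transformation,'' \textit{Ann. Math. Statist.}, vol. 23, 1952.
\bibitem{knothe} H. Knothe, ``Contributions to the theory of convex bodies,'' \textit{Michigan Math. J.}, vol. 4, 1957.
\bibitem{caffarelli} L. A. Caffarelli, ``Monotonicity properties of optimal transportation and the FKG and related inequalities,'' \textit{Comm. Math. Phys.}, vol. 214, 2000.
\bibitem{rioul} O. Rioul, ``Yet another proof of the entropy power inequality,'' \textit{IEEE Trans. Inf. Theory}, vol. 63, 2017.
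\bibitem{shannon} C. E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \textit{Bell Syst. Tech. J.}, vol. 38, 1959.
\bibitem{gallager} R. G. Gallager, \textit{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{dz} A. Dembo and O. Zeitouni, \textit{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{vh} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \textit{IEEE Trans. Inf. Theory}, vol. 40, 1994.
\end{thebibliography}

\end{document}
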